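# Universal Spin Drude Tensor in the One-dimensional Repulsive Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Drude weights of the Yang–Gaudin gas that have known thermodynamic expressions all describe a chemical potential gradient, and they follow from Galilean invariance. We obtain such an expression for a magnetic field gradient. In a polarized gas this response is a tensor in spin space. We show that its transverse diagonal entry is fixed by the equation of state,
$$D_\perp=-\frac{1}{2c\,m^z}\int_{-\infty}^{\mu}m^z(\mu')\,d\mu' ,$$
at every coupling $c>0$, temperature $T>0$ and nonzero magnetization density $m^z$. The off-diagonal entry equals the growth rate of the variance of transferred magnetization, divided by $2m^z$. The derivation starts from the Hamiltonian and uses Yangian symmetry. It assumes a finite equilibrium correlation length, but neither hydrodynamics nor the string hypothesis. The thermodynamic Bethe ansatz reproduces $D_\perp$ independently.

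---

*Introduction.* A Drude weight (DW) is the rate at which a current grows under a weak constant force [1]. Generalized hydrodynamics (GHD) [2] expresses the DWs of integrable models as rapidity integrals [3], and they have been measured in a one-dimensional Bose gas [4].

A few of these integrals reduce to state functions. Liu *et al.* [5] showed this for the Lieb–Liniger gas and the Bose–Fermi mixture. For the Yang–Gaudin Fermi gas [6], Yin *et al.* [7] derived
$$D_{nn}=n/m,\qquad D_{nm}=m^z/m,\qquad D_{ne}=Ts/m. \tag{1}$$
These relations describe a force that is equal for all particles, and they rest on momentum conservation.

For a magnetic field gradient, Ref. [7] gives rapidity integrals, numerical results and expansions, but no general thermodynamic formula. It also treats only gradients parallel to the magnetization, because the GHD equations contain no transverse spin components. The closest exact result that we know is Ristivojevic's formula [8] for the magnon mass [9] of the two-component Bose gas. That formula concerns one flipped spin in the fully polarized ground state.

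This paper extends Eq. (1) to spin-dependent forces. We first determine both transverse entries of the spin Drude tensor microscopically, with the Yangian charge [10] taking the place of momentum. We then recover $D_\perp$ from the thermodynamic Bethe ansatz (TBA) and evaluate several limits. Detailed derivations are in the Supplemental Material (SM).

*The Yang–Gaudin model and its equilibrium state.* With $\hbar=k_B=1$, spin-1/2 fermions on a ring of length $L$ have the Hamiltonian and Gibbs state
$$\mathcal H=\sum_i\frac{p_i^2}{2m}+\frac cm\sum_{i<j}\delta(x_i-x_j),\qquad \varrho\propto e^{-(\mathcal H-\mu N-HS^z)/T}.$$
We write $n=\langle N\rangle/L$ and $m^z=\langle S^z\rangle/L\neq0$. The spin density, current and kinetic stress are
$$\vec s(x)=\sum_i\vec S_i\,\delta(x-x_i),\qquad \vec j(x)=\sum_i\frac{\vec S_i}{2m}\{p_i,\delta(x-x_i)\},\qquad \vec\pi(x)=\sum_i\frac{\vec S_i}{m}\,p_i\delta(x-x_i)p_i .$$
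Further, $\vec S=\int\vec s$, $\vec J=\int\vec j$, $O_k=\int e^{-ikx}O(x)dx$ and $O^\pm=O^x\pm iO^y$. Colons around a product remove the terms in which both factors act on the same particle.

We assume, without proof, the usual property of a one-dimensional gas at $T>0$.

**(C)** For chemical potentials up to $\mu$, the truncated imaginary-time correlation functions of local observables decay exponentially with distance, uniformly in $L$. They converge as $L\to\infty$ and vanish as $\mu\to-\infty$.

This assumption says nothing about real-time dynamics.

*Thermodynamic Expression of Spin DW from Tilted Magnetic Field.* We work in the Larmor frame, where $\mathcal H$ generates the time evolution, and switch on the perturbation $-\phi\int x\,s^b(x)dx$. On a ring this is the vector potential $p_i\to p_i+\phi tS_i^b$. As in Refs. [4,7], the DW is $j^a(t)/(t\phi)$ in linear response:
$$D^{ab}(t)=\frac{n}{4m}\delta^{ab}-\frac{i}{Lt}\int_0^t(t-u)\,\langle[J^a(u),J^b]\rangle\,du. \tag{2}$$
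Symmetry about the $z$ axis leaves three entries:
$$D^{zz}=D_{mm},\qquad D^{xx}=D^{yy}=D_\perp,\qquad D^{xy}=-D^{yx}=D_H .$$
The long-time limit is taken by setting $t=\tau L$, sending $L\to\infty$, and then sending $\tau\to0$. Thus $t$ exceeds all microscopic times but is much shorter than the time needed to go around the ring.

Let $r_k=s^z_k/\sqrt L$, and define
$$\Gamma(t)=\frac2L\sum_{k\neq0}\frac{\langle r_kr_k^\dagger\rangle-\mathrm{Re}\langle r_k(t)r_k^\dagger\rangle}{k^2}. \tag{3}$$
Apart from a uniform mode that is negligible for $\tau\to0$, this is the variance of the magnetization that crosses a point in time $t$.

**Theorem.** Under (C), in the long-time limit,
$$D_\perp(t)\to-\frac{1}{2c\,m^z}\int_{-\infty}^{\mu}m^z(\mu',H,T)\,d\mu', \tag{4}$$
$$D_H(t)-\frac{\Gamma(t)}{2m^z\,t}\to0. \tag{5}$$

*Derivation.* Let $f$ be the periodic sawtooth with $f(r)=1-2r/L$ for $0<r<L$. The ring version of the Yangian charge,
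$$\vec Q=m\vec J-c\sum_{i<j}f(x_i-x_j)\,\vec S_i\times\vec S_j ,$$
obeys the exact equation of motion (SM 2)
$$\dot{\vec Q}=\frac cL\big(\vec J\times\vec S-\vec S\times\vec J\big). \tag{6}$$
Its $+$ component can be written as
$$J^+=\dot q+R,\qquad q=\frac{iQ^+}{2c\,m^z},\qquad R=\frac{\{J^z,S^+\}-\{J^+,S^z-m^zL\}}{2m^zL}. \tag{7}$$
Here $J^+$ fluctuates on the scale $\sqrt L$, whereas $R$ is of order one. The transverse current is therefore almost a time derivative, and the integral in Eq. (2) can be done (SM 4):
$$D_\perp(t)-iD_H(t)=\frac n{4m}-\frac{\langle[Q^+,J^-]\rangle}{4c\,m^zL}-\frac{i\,\Gamma(t)}{2m^zt}+O(\tau^{1/3})+o(1), \tag{8}$$
where $o(1)$ vanishes as $L\to\infty$ at fixed $\tau$.

The equal-time commutator is (SM 3)
$$\frac{\langle[Q^+,J^-]\rangle}{L}\to2\Pi+\frac{c\,n\,m^z}{m},\qquad \Pi=\langle\pi^z\rangle-\frac c2\int dr\,\mathrm{sgn}(r)\,\langle:\!\vec j(r)\times\vec s(0)\!:\rangle^z. \tag{9}$$
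Its term $cnm^z/m$ cancels $n/4m$ in Eq. (8), which leaves $D_\perp=-\Pi/(2cm^z)$.

The quantity $\Pi$ is the flux of $Q^z$, just as the pressure $p$ is the flux of momentum. Hydrostatic balance gives it a Gibbs–Duhem relation analogous to $\partial_\mu p=n$ (SM 3):
$$\partial_\mu\Pi=m^z. \tag{10}$$
By (C), $\Pi$ vanishes in the empty gas. Integrating Eq. (10) proves Eq. (4), and the imaginary part of Eq. (8) proves Eq. (5). ∎

Since $m^z$ has the sign of $H$ at every $\mu$, the weight $D_\perp$ is negative. The transverse spin current runs against the applied force.

Physically, the gradient winds the magnetization into a helix with $\partial_xs^+=im^z\phi^+t$, and this helix carries the growing current. In hydrodynamic language [11,12], a transverse spin wave then has the complex frequency
$$\omega_k=H+\frac{D_\perp-iD_H}{m^z}\,k^2 . \tag{11}$$
Equation (4) thus gives the spin-wave mass in terms of the equation of state.

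The rate $\Delta=\lim\Gamma/t$ is the Drude self-weight. In the notation of Ref. [7], GHD gives [3]
$$\Delta=\sum_\alpha\int dk\,\rho_\alpha(1-\theta_\alpha)|v_\alpha|(q_m^{\rm dr})_\alpha^2=2TG, \tag{12}$$
where $G$ is the junction spin current per unit field bias in the bipartition protocol. Hence $D_H=TG/m^z$. Related links between the self-weight and longitudinal spin diffusion are known from the kinetic theory of long strings [13].

*Thermodynamic Expression of Spin DW from Rapidity-Space Integration.* The following TBA calculation is an independent check, and it also covers $T=0$. The spin pseudoenergies obey [7,14]
$$\epsilon_{2,l}=lH-T\phi_l*\mathcal L_1+T\sum_{l'}\Phi_{l,l'}*\mathcal L_{2,l'},\qquad \mathcal L_\alpha=\ln(1+e^{-\epsilon_\alpha/T}),$$
with $\phi_l(\lambda)=2lc/\{\pi[(lc)^2+4\lambda^2]\}$.

At large rapidity, $\phi_l\simeq lc/(2\pi\lambda^2)$ and $\Phi_{l,l'}\simeq ll'c/(\pi\lambda^2)$. The bulk of the rapidities therefore acts on a distant string as a shift of the field:
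$$H\to H-\frac{c\,\mathcal P}{\lambda^2},\qquad \mathcal P=P_1-2\sum_llP_{2,l},\qquad P_\alpha=\frac T{2\pi}\int d\lambda\,[\mathcal L_\alpha(\lambda)-\mathcal L_\alpha(\infty)]. \tag{13}$$
Since $-\partial_\mu\epsilon_\alpha=2\pi\rho_\alpha^{\rm tot}$, we have $\partial_\mu P_\alpha=\int\rho_\alpha$. Hence $\partial_\mu\mathcal P=2m^z$, and $\mathcal P=2\Pi$.

The Bethe equation of a distant magnon gives it the wave number $k=2cm^z/\lambda$. Its energy is therefore $H-\Pi k^2/[2c(m^z)^2]$, in agreement with Eqs. (4) and (11).

*Limiting Regimes.* Inserting known equations of state into Eq. (4) gives:

| Regime | $D_\perp$ |
|---|---|
| $c\to0$, with ideal-gas $p_\sigma,n_\sigma$ | $-(p_\uparrow-p_\downarrow)/[2c(n_\uparrow-n_\downarrow)]$ |
| Full polarization, any $c$ and $T$ | $-p/(2cn)$ |
| $c\to\infty$ at fixed $T$, any polarization | $-p/(2cn)$ |
| Dilute gas, any $c$ and $H$ | $-T/(2c)$ |

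The first line is the random-phase result. The second agrees at strong coupling with the stiffness $-J_{\rm ex}/(4n)$ of a polarized Heisenberg chain with exchange $J_{\rm ex}=2p/c$.

For bosons, Eq. (4) holds with the opposite sign (SM 3). At full polarization and $T\to0$ it gives $m/m^*=2mp/(cn^2)$, which is the result of Ref. [8].

At low temperature, Eq. (12) gives $D_H=T(Z_{m1}^2+Z_{m2}^2)/(2\pi m^z)$, with the dressed charges $Z_{m\alpha}$ of Ref. [7].

At weak polarization $D_H$ also becomes thermodynamic. A leading-order TBA analysis (SM 5), which is not part of the theorem, yields
$$\lim_{H\to0^+}\frac{D_H}{|D_\perp|}=\frac{24\,\zeta(3)}{\pi^3}\approx0.93 \tag{14}$$
for all $c>0$ and $T>0$.

*Experimental Protocol.* Both sides of Eq. (4) are measurable. In a slowly varying trap $V(x)$, the integral equals $\int_x^\infty m^z(x')V'(x')dx'$, so it follows from spin-resolved density profiles, as the pressure does [15]. The left side follows from the phase of a weak spin helix through Eq. (11), for example by the spin-echo method of Ref. [16]. The decay of the same helix gives $D_H$, which can be compared with the bipartition conductance $G$.

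*Conclusion.* Thermodynamic expressions for DWs extend beyond those forced by Galilean invariance. In the Yang–Gaudin gas, Yangian symmetry fixes the transverse spin DW through the equation of state, and it ties the off-diagonal weight to longitudinal magnetization noise. Both relations hold at arbitrary repulsion, positive temperature and nonzero polarization, given (C). The longitudinal entry $D_{mm}$ still requires the rapidity integral of Ref. [7].

---

# Supplemental Material

## 1. Consequences of Clustering

Let $\Omega=\varrho^{1/2}$, and let $\|\cdot\|_p$ be the Schatten norms. Define
$$(X,Y)=\langle[X,Y^\dagger]\rangle,\qquad \|X\|^2=\langle XX^\dagger+X^\dagger X\rangle,\qquad \|X\|_s=\|\varrho^{1/4}X\varrho^{1/4}\|_2 .$$
All three are invariant under time evolution, and $|(X,Y)|\le\|X\|\|Y\|$. At most two momenta will occur at one imaginary time, so the $p^{-4}$ momentum tail causes no divergence. The letter $C$ denotes constants independent of $L$.

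**(C1) Bilinear bound.** Let $X=\iint g(x,y):\!\delta O(x)\delta O'(y)\!:$ raise $S^z$ by one, where $\delta O=O-\langle O\rangle$ and $O,O'$ are spin densities or currents. Then
$$\|X\|_s^2\le C\Big(\iint|g|^2+L\sup|g|^2\Big). \tag{S1}$$
The same bound holds for $\|X\|^2$ when $O,O'$ are spin densities.

To see this, expand the four-point function into truncated functions. Pairings within one $X$ vanish by $S^z$ conservation. Pairings between $X$ and $X^\dagger$ give the first term by Young's inequality. The fully truncated part gives the second.

**(C2) Gaussian modes.** Let $a_k=s_k^+/\sqrt L$, and take $k=2\pi\nu/L$ with the integer $\nu$ fixed. Truncated $p$-point functions of centered modes normalized by $\sqrt L$ are $O(L^{1-p/2})$. Wick's theorem therefore holds as $L\to\infty$ (cf. Ref. [17]), with contractions equal to their $k=0$ values.

At $k=0$ we have exactly $[S^z,\varrho]=0$, $\varrho^uS^+=e^{uH/T}S^+\varrho^u$ and $[S^+,S^-]=2S^z$. In the limit, then, $r_k$ commutes with $\varrho$ and with all modes, and
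$$[a_k,a_{k'}^\dagger]=2m^z\delta_{kk'},\qquad \varrho^ua_k=e^{uH/T}a_k\varrho^u .$$

Write $A\simeq B$ if $\|A-B\|_2\to0$. Any identity between expressions $X\Omega Y$ or $\varrho^{1/4}X\varrho^{1/4}$ that follows from these rules holds in the sense of $\simeq$. The reason is that $\|A-B\|_2^2$ is a sum of imaginary-time correlators. Such an identity remains true when all its operators are evolved to a common real time.

## 2. Local Yangian Identity

Take a smooth $\varphi(x)$ and an odd function $F(r)$ that is smooth except for a jump from $-1$ to $1$ at $r=0$. Put $w(x,y)=\frac12[\varphi(x)+\varphi(y)]F(x-y)$ and
$$\vec Q_w=\frac12\sum_i\{\varphi(x_i),p_i\}\vec S_i-c\sum_{i<j}w(x_i,x_j)\,\vec S_i\times\vec S_j .$$
We show that
$$i[\mathcal H,\vec Q_w]=\int\varphi'\,\vec\pi-\frac1{4m}\int\varphi'''\,\vec s-c\iint\partial_xw(x,y):\!\vec j(x)\times\vec s(y)\!:, \tag{S2}$$
where $\partial_xw$ excludes the jump.

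The kinetic energy acting on the one-body part gives the first two terms. Acting on the smooth part of $w$, it gives the third. For each pair, with $r=x_i-x_j$ and midpoint $\bar x$, there remain the contact terms
$$\frac{c}{2m}\varphi'(\bar x)\delta(r)(\vec S_i+\vec S_j)-\frac cm\varphi(\bar x)\Big[\delta'(r)(\vec S_i-\vec S_j)+\{p_i-p_j,\delta(r)\}\,\vec S_i\times\vec S_j\Big]. \tag{S3}$$
The first vanishes because two fermions at the same point form a singlet.

For the bracket, use $\vec S_i\times\vec S_j=\frac i2(\vec S_i-\vec S_j)P_{ij}$, where $P_{ij}$ exchanges the spins. The operator $\vec S_i-\vec S_j$ connects only a singlet with a triplet, and a triplet wave function is odd in $r$. Between orbital functions $\chi$ and $\psi$, with all values taken at $r=0$,
$$\delta'(r)\to-(\bar\chi\psi'+\bar\chi'\psi),\qquad \tfrac i2\{p_i-p_j,\delta(r)\}\to\bar\chi\psi'-\bar\chi'\psi .$$
If $\psi$ is the triplet, then $P_{ij}=1$ and $\psi(0)=0$. If $\chi$ is the triplet, then $P_{ij}=-1$ and $\chi(0)=0$. In both cases the bracket vanishes. The derivative of the cusped singlet function always multiplies zero, so no ambiguity arises. This proves Eq. (S2).

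For $\varphi=1$ and $F=f$ we have $\partial_xw=-2/L$. Together with $2:\!\vec J\times\vec S\!:\,=\vec J\times\vec S-\vec S\times\vec J$, this gives Eq. (6).

## 3. Spin Pressure and the Gibbs–Duhem Relation

**The commutator.** With $f_{ij}=f(x_i-x_j)$,
$$Q^+=mJ^++ic\sum_{i\ne j}f_{ij}S_i^+S_j^z . \tag{S4}$$
Using $\{S_i^+,S_i^-\}=1$ and $\{S_j^z,S_j^-\}=0$, we find
$$[Q^+,J^-]=2\int\pi^z+\frac{ic}m\sum_{i\ne j}\Big[\frac i2f'_{ij}S_j^z+\Big(S_i^zS_j^z+\frac12S_j^+S_i^-\Big)\{f_{ij},p_i\}\Big].$$

In $f'=2\delta-2/L$, the delta function drops out because the pair is then a singlet. The constant contributes $c(N-1)S^z/(mL)$.

Next, $S_j^+S_i^-=S_i^xS_j^x+S_i^yS_j^y+i(\vec S_i\times\vec S_j)^z$. The state $\varrho$ is real in the position and $S^z$ basis. The terms $S_i^aS_j^a\{f_{ij},p_i\}$ are Hermitian and purely imaginary, so their averages vanish. What remains is $-c\iint f(x-y):\!\vec j(x)\times\vec s(y)\!:^z$.

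Its average involves only transverse fields, which have zero mean. By (C) it decays exponentially in $x-y$, so $f$ may be replaced by $\mathrm{sgn}$ as $L\to\infty$. This proves Eq. (9).

**Hydrostatic balance.** Add the potential $V(x)=\varepsilon\cos kx$ to $\mathcal H$, and let $\langle\cdot\rangle_V$ be the new Gibbs state. Choose $\varphi=\sin kx$ and $F=f$. The potential adds $-\int\varphi V's^z$ to the $z$ component of Eq. (S2).

Let $K(x,y)=\langle:\!\vec j(x)\times\vec s(y)\!:\rangle_V^z$ and
$$\Pi_V(x)=\langle\pi^z(x)\rangle_V-\frac c2\int f(x-y)K(x,y)\,dy .$$
Stationarity of $\langle Q_w^z\rangle_V$ gives
$$\int\varphi'\,\Pi_V-\int\Big(\varphi V'+\frac{\varphi'''}{4m}\Big)\langle s^z\rangle_V=-\frac cL\iint[\varphi(x)+\varphi(y)]K(x,y).$$

To first order in $\varepsilon$, write the cosine components of the changes in $\Pi_V$ and $\langle s^z\rangle_V$ as $-\varepsilon\Pi_k$ and $-\varepsilon m_k$. By (C), the right side is $O(\varepsilon)$ uniformly in $L$. Hence
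$$\Pi_k=m^z-\frac{k^2}{4m}m_k+O\Big(\frac1{kL}\Big).$$
Now let $L\to\infty$ and then $k\to0$. By (C), $\Pi_k$ and $m_k$ are Fourier transforms of integrable static response functions. Thus $m_k$ stays bounded and $\Pi_k\to\partial_\mu\Pi$. This proves Eq. (10).

**Bosons.** Singlet and triplet exchange their parities, so the bracket cancels when $c\to-c$ in $\vec Q_w$. The first term of Eq. (S3) now survives and adds $\frac c{2m}\sum_{i<j}\delta(x_i-x_j)(\vec S_i+\vec S_j)$ to $\int\vec\pi$. The delta function in $f'$ adds the same term to $\int\pi^z$ in the commutator. Equation (10) is therefore unchanged, and $D_\perp=+\Pi/(2cm^z)$.

## 4. Long-Time Limit of the Kubo Formula

Throughout, $t=\tau L$ with $0<\tau\le1$. Equation (2) gives
$$D_\perp-iD_H=\frac n{4m}-\frac{iW}{2Lt},\qquad W=\int_0^tds\int_0^sdu\,(J^+(u),J^+). \tag{S5}$$

**(a) Integration.** By (C), $\|R\|=O(1)$. Put $\eta=\sup_{|s|\le t}\|q(s)-q\|$. Equation (7) and stationarity give
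$$\int_0^s(J^+(u),J^+)du=(q(s)-q,J^+)+\Big(R,\int_0^sJ^+(-u)du\Big).$$
The last term is $O(\eta+s)$. In the same way,
$$\int_0^t(q(s),J^+)ds=(q-q(t),q)+t\,(q,R)+O(t\eta).$$
Therefore
$$W=-t\,(q,J^+)+(q-q(t),q)+t\,(q,R)+O(t\eta+t^2). \tag{S6}$$

**(b) Mode expansion.** The sawtooth is $f(r)=\frac1L\sum_{k\ne0}\frac{2}{ik}e^{ikr}$. Inserting this into Eq. (S4) gives
$$q=\frac i{m^z}\sum_{0<|\nu|\le\nu_0}\frac{a_{-k}r_k}{k}+q_>,\qquad \|q_>\|\le C\Big(\frac L{\sqrt{\nu_0}}+\sqrt L\Big). \tag{S7}$$
The bound follows from Eq. (S1). Indeed, the tail of the Fourier series is uniformly bounded, has zero mean, and has square integral at most $CL/\nu_0$.

Since $\dot s_k=-ikj_k$, each retained term has a time derivative of norm $O(1)$. Hence $\eta\le C(L/\sqrt{\nu_0}+\nu_0t+\sqrt L)$. Choosing $\nu_0\approx\tau^{-2/3}$ gives
$$\eta\le CL\tau^{1/3}+o(L).$$

The operator $R$ contains only $k=0$ modes. Every Wick pairing in $(a_{-k}r_k,R)$ thus vanishes by conservation of momentum or of $S^z$. Letting $L\to\infty$ and then $\nu_0\to\infty$ in Eq. (S7) gives $(q,R)=o(L)$.

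**(c) The transverse modes are frozen.** Fix $\nu$ and put $\ell=\sqrt L$. Use Eq. (S2) with $\varphi=e^{-ikx}$ and $F(r)=\mathrm{sgn}(r)\,b(r/\ell)$. Here $b$ is smooth and even, is supported in $[-1,1]$, and has $b(0)=1$. Then
$$\int w\,dy=O(k\ell^2)\,\varphi,\qquad \int\partial_xw\,dy=[-2+O(k^2\ell^2)]\,\varphi,\qquad |\partial_xw|\le C/\ell .$$
Substitute $s^z=m^z+\delta s^z$, and use $\langle\vec j\rangle=0$, $\|\pi_k^+\|_s=O(\sqrt L)$ and Eq. (S1). This gives
$$\|Q_w^+\|_s\le C\sqrt{L\ell},\qquad \|\dot Q_w^++2ic\,m^zj_k^+\|_s\le C\sqrt{L/\ell}.$$
The continuity equation then yields
$$\|a_k(t)-a_k\|_s\le C|k|\big(\sqrt\ell+t/\sqrt\ell\big)=O(L^{-1/4}).$$
By (C2), the difference $d=a_k(t)-a_k$ also satisfies $d\,\Omega\simeq0$ and $\Omega\,d\simeq0$.

We may place a mode $r=r_{k'}(t)$ on the other side of $\Omega$. By the Cauchy–Schwarz and Hölder inequalities,
$$\|r\Omega d\|_2^2\le\|\Omega d\|_2\,\|r^\dagger r\,\Omega d\|_2\le2\|\Omega d\|_2\,\|r^\dagger r\varrho^{1/4}\|_4\,\|\varrho^{1/4}a_k\|_4 .$$
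The last two factors are static quantities, bounded by (C2). Hence $r\Omega d\simeq0$, and likewise $d\,\Omega r\simeq0$.

**(d) Factorization.** Abbreviate $a=a_{-k}$, $r=r_k$, $X=a(t)r(t)$ and $Y=a_{-k'}r_{k'}$. By (C2) at time $t$, followed by step (c),
$$\Omega X\simeq r(t)\Omega a(t)\simeq r(t)\Omega a,\qquad X\Omega\simeq a(t)\Omega r(t)\simeq a\Omega r(t).$$
Since $(X,Y)=\mathrm{Tr}[\Omega X\,Y^\dagger\Omega]-\mathrm{Tr}[X\Omega\,\Omega Y^\dagger]$, cyclicity of the trace gives
$$(X,Y)=\mathrm{Tr}\big[r(t)\Omega\;aY^\dagger\Omega\big]-\mathrm{Tr}\big[\Omega r(t)\;\Omega Y^\dagger a\big]+o(1).$$
By (C2),
$$\Omega r(t)\simeq r(t)\Omega,\qquad \Omega Y^\dagger a\simeq Y^\dagger a\,\Omega,\qquad [a,Y^\dagger]\Omega\simeq2m^z\delta_{kk'}r^\dagger\Omega .$$
Therefore
$$(X,Y)=2m^z\delta_{kk'}\,\mathrm{Tr}[r_k(t)\Omega r_k^\dagger\Omega]+o(1).$$

The last trace equals $\langle r_k(t)r_k^\dagger\rangle+o(1)$. It turns into its complex conjugate under $k\to-k$, so the sum over $\pm k$ is real. Insert this into Eq. (S7), and let $L\to\infty$ and then $\nu_0\to\infty$. The omitted modes contribute $O(L/\nu_0)$ to Eq. (3), so
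$$(q-q(t),q)=\frac{L\,\Gamma(t)}{m^z}+o(L^2).$$

Finally, $(q,J^+)=i\langle[Q^+,J^-]\rangle/(2cm^z)$. Substituting these results into Eqs. (S5) and (S6) proves Eq. (8).

## 5. Drude Weight at Weak Polarization

This section is a leading-order asymptotic analysis within TBA and GHD. It uses the long-string scaling of Ref. [18].

Let $h=H/2T\to0^+$. Equation (12) is dominated by strings with $x=hl$ of order one, because each short string contributes only $O(h^2)$. For the long strings, the rapidity-independent solution [14] gives
$$\theta_l\simeq\frac{h^2}{\sinh^2x},\qquad |q_m^{\rm dr}|\simeq\frac{x\coth x-1}{h}.$$

The deviation $\delta\epsilon_l(\lambda)=\epsilon_{2,l}(\lambda)-\epsilon_{2,l}(\infty)$ is of order $l^{-2}$. It therefore obeys the linearized continuum form of the Yang–Yang recursion,
$$\Big(\partial_l^2+\frac{c^2}4\partial_\lambda^2\Big)\delta\epsilon_l=2\theta_l\,\delta\epsilon_l .$$
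On this scale the charge branch and the short strings act as a point source. Its strength is fixed by Eq. (13), which gives
$$\delta\epsilon_l=-4\pi\Pi\,\big(\coth x-h^{-1}\partial_l\big)\phi_l(\lambda).$$
This function is monotonic in $|\lambda|$, and $|\delta\epsilon_l(0)|=8\Pi h(x\coth x+1)/(cx^2)$.

Using $\rho_l|v_l|=\theta_l|\partial_\lambda\epsilon_{2,l}|/2\pi$, we obtain
$$\Delta\simeq\frac{8\Pi}{\pi c}\,I,\qquad I=\int_0^\infty\frac{(x\coth x-1)^2(x\coth x+1)}{x^2\sinh^2x}\,dx .$$
Integration by parts reduces $I$ to $3/2$ times the finite part of $\int_0^\infty x^{-2}\sinh^{-2}x\,dx$. That finite part is the value at $z=-1$ of the Mellin transform $2^{2-z}\Gamma(z)\zeta(z-1)$, where $\Gamma$ now denotes Euler's function. It equals $2\zeta(3)/\pi^2$.

Thus $I=3\zeta(3)/\pi^2$, and $D_H/|D_\perp|=c\Delta/\Pi=8I/\pi$. This is Eq. (14).
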